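\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Short}{Short}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Tight Bounds for Explainable $k$-Means and $\ell_p$ Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-clustering is explainable if it is induced by a decision tree with $k$ leaves whose nodes compare a single coordinate with a threshold. We show that the price of explainability for $k$-means is $\Theta(k)$. This improves the $O(k\log\log k)$ upper bound of Gupta, Pittu, Svensson, and Yuan (FOCS 2023) and confirms their conjecture that the known lower bound is tight. More generally, for every fixed $p>1$ we give an algorithm that loses a factor of $O(k^{p-1})$ for the $\ell_p^p$ objective, matching the lower bound of Gamlath, Jia, Polak, and Svensson (NeurIPS 2021). The algorithm reads only the reference centers, runs in expected polynomial time, and its guarantee holds in expectation for every point of $\R^d$.
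\end{abstract}

\section{Introduction}

A model is easier to trust when each of its decisions comes with a short reason. The usual output of a clustering algorithm offers no such reason, because the closest center to a point depends on all of its features at once.

Dasgupta, Frost, Moshkovitz, and Rashtchian~\cite{DFMR} proposed to describe a clustering by a \emph{threshold tree}: a binary tree with $k$ leaves, one per cluster, in which every internal node tests an inequality $x_i\le\theta$. The \emph{price of explainability} is the worst-case ratio between the cost of the best such clustering and the cost of the best unconstrained one. They bounded it by $O(k)$ for $k$-medians and by $O(k^2)$ for $k$-means.

Gamlath, Jia, Polak, and Svensson~\cite{GJPS} studied the objective $\sum_x\|x-\mathrm{center}(x)\|_p^p$ for all $p\ge1$, which is $k$-medians for $p=1$ and $k$-means for $p=2$. They placed the price between $\Omega(k^{p-1})$ and $O(k^{p-1}\log^2k)$. The case $p=1$ has since been settled at $\Theta(\log k)$~\cite{GPSY,MS23}. For $k$-means, Gupta, Pittu, Svensson, and Yuan~\cite{GPSY} reached $O(k\log\log k)$ and conjectured that the answer is $\Theta(k)$.

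\subsection{Our contributions}

\paragraph{Tight bounds.}
For every fixed $p>1$ we give a randomized algorithm that turns $k$ reference centers into a threshold tree whose expected cost is $O(k^{p-1})$ times the reference cost (Theorem~\ref{thm:main}). With the lower bound of~\cite{GJPS}, the price of explainability is therefore $\Theta(k)$ for $k$-means and $\Theta(k^{p-1})$ for every fixed $p>1$. Its order of growth is now known for all $p\ge 1$; see Table~\ref{tab:bounds}.

\paragraph{Oblivious algorithm.}
The algorithm never looks at the data points. It runs in expected time polynomial in $k$ and $d$, and the guarantee applies to each point separately.

\begin{table}[ht]
\caption{\textbf{Dimension-free bounds on the price of explainability.}}
\label{tab:bounds}
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llllr@{}}
\toprule
 & $k$-medians & $k$-means & $\ell_p^p$, fixed $p>1$ & \\
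\midrule
Algorithms & $O(k)$ & $O(k^2)$ & & \cite{DFMR}\\
 & $O(\log^2k)$ & $O(k\log^2k)$ & $O(k^{p-1}\log^2k)$ & \cite{GJPS}\\
 & $O(\log k\log\log k)$ & $O(k\log k\log\log k)$ & & \cite{MS21}\\
 & $O(\log k\log\log k)$ & $O(k\log k)$ & & \cite{EMN}\\
 & $O(\log k)$ & & & \cite{MS23}\\
 & $(1+o(1))\ln k$ & $O(k\log\log k)$ & & \cite{GPSY}\\
 & & $O(k)$ & $O(k^{p-1})$ & \textbf{This paper}\\
\midrule
Lower bounds & $(1-o(1))\ln k$ & & & \cite{GPSY}\\
 & & $\Omega(k)$ & & \cite{EMN}\\
 & & $\Omega(k)$ & $\Omega(k^{p-1})$ & \cite{GJPS}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

When a cut separates a point $x$ from its center $c$, the standard analysis of $k$-means charges $x$ for the diameter of the current set of centers. This is wasteful if a few outliers determine the diameter. We charge $x$ only for a typical distance between centers, and so we must keep $x$ away from the outliers for the rest of the construction.

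Only the centers nearest to the threshold are likely to lose points. For each such center $c$ we place a \emph{ghost} of $c$ on the other side of the cut and pair it with a nearby center on that side, its \emph{partner}. The two are not separated until all centers still with them are close. Later cuts must respect these pairs, and we arrange this in three ways.

First, we plan the top of the tree in advance. In this \emph{skeleton}, each expensive threshold is known only up to a narrow window, and the centers inside the window are copied to both children. A window holds far more centers than the skeleton has leaves. Hence almost every center in it has a neighbor that follows the same path through the skeleton. We fix the threshold afterwards, away from the exceptions.

Second, a cut with few centers on one side is cheap, so we can choose it with knowledge of the pairs. A counting argument shows that, at large nodes of the skeleton, the pairs forbid only a negligible share of these cuts.

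Third, at a small leaf of the skeleton, a pool of random cuts drawn in advance separates the ghosts from each other. What remains is essentially one pair per cell, which is easy to avoid.

Finally, the cost must be summed over distance scales. We place thresholds further from a center the more its distance to the median differs from the current scale. The sum then becomes geometric.

\paragraph{Open problems.}
Our constants depend on $p$ and are large. They must grow as $p\to1$, and we do not know the right rate. Gupta et al.~\cite{GPSY} also conjectured that the $k$-means variant of the Random Thresholds algorithm attains $O(k)$. Our algorithm is different, and we do not settle that question. A near-linear running time also remains open.

\subsection{Related work}

For objectives other than $k$-medians and $k$-means, Gupta et al.~\cite{GPSY} announce that their $k$-means ideas extend to $p\ge2$, and Kulkarni~\cite{Kul} reports an extension of known guarantees to $\ell_p^p$ objectives. Better bounds are available in low dimensions~\cite{LM,CH,EMN} and with more than $k$ leaves~\cite{MS22}.

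Several of our tools come from these works. The measure $\mu_V$ below, and the device of forbidding cuts between very close centers, are from~\cite{GJPS}. Sampling cuts around a median and recursing on the pieces cut off is due to Makarychev and Shan~\cite{MS21,MS22}. They also copy centers to both sides of a cut~\cite{MS22}, but there the copies become extra leaves. Weighing the cost of a cut against its balance goes back to Esfandiari, Mirrokni, and Narayanan~\cite{EMN}. Treating balanced and unbalanced cuts separately is from~\cite{GPSY}, and exponential clocks are used in~\cite{GPSY,MS23}.

\section{Preliminaries}
\label{sec:prelim}

Fix $p>1$ and a set $\U\subset\R^d$ of $k\ge2$ distinct centers. We write $q=p-1$, $L=\ln k$, and $\|\cdot\|$ for the $\ell_p$-norm. Implicit constants depend only on $p$, and $\polylog k$ stands for $L^{O(1)}$.

A \emph{cut} $(i,\theta)$ sends $y$ left if $y_i\le\theta$ and right otherwise. We build threshold trees $T$ with exactly one center of $\U$ in each leaf, and $T(x)$ denotes the center in the leaf of $x$. For a set $A$ of cuts, let $A_i=\{\theta:(i,\theta)\in A\}$, let $|A_i|$ be its length, and put
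\[
\|A\|=\Big(\sum_i|A_i|^p\Big)^{1/p}.
\]
This quantity is monotone and subadditive. Let $[y,y']$ be the set of cuts separating $y$ from $y'$. Then $\|[y,y']\|=\|y-y'\|$ and $[y,y'']\subseteq[y,y']\cup[y',y'']$. Let $\Short(s)$ be the set of cuts that separate two centers at distance at most $s/k^3$, so that $\|\Short(s)\|\le s/(2k)$.

For $V\subseteq\U$, let $\mu_V$ be the measure on cuts with density $\min_{a\in V}|\theta-a_i|^q$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*),nosep]
\item If each cut in $A$ has fewer than $J$ centers of $V$ on one of its sides, where $J\ge1$, then $\mu_V(A)=\Omega(\|A\|^p/J^q)$.
\item If $A^1,A^2,\ldots\subseteq A$ and each cut lies in at most $J$ of these sets, then $\sum_j\|A^j\|^p\le J\|A\|^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\theta\in A_i$, the nearest $i$-th coordinate of a center in $V$ is among the $\lceil J\rceil$ smallest or the $\lceil J\rceil$ largest. At most half of $A_i$ is within distance $|A_i|/(8\lceil J\rceil)$ of these values. Integrate over the other half and sum over $i$.
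(b) We have $\sum_j|A^j_i|^p\le|A_i|^q\sum_j|A^j_i|\le J|A_i|^p$.
\end{proof}

We use the Hardy--Littlewood maximal inequality~\cite[Theorem~7.4]{Rudin} in the following form. If $\omega$ is a measure on $\R$ of total mass at most $Z$, then the thresholds $\theta$ with $\omega([\theta-u,\theta+u])>\alpha u$ for some $u>0$ have total length at most $6Z/\alpha$.

To \emph{run} a finite measure means to wait for an exponential time whose rate is the total mass, and then to draw from the normalized measure. The measure may change after each draw. Time serves only the analysis, through two standard facts. The expected sum of a function over the draws is the expected time integral of its integral against the current measure. Also, an object that is eliminated at rate at least $\alpha$ survives for time $t$ with probability at most $e^{-\alpha t}$. In particular, $k^2$ such objects are all gone after expected time $O(L/\alpha)$.

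\section{Explainable \texorpdfstring{$k$}{k}-means and \texorpdfstring{$\ell_p$}{lp}-norm clustering}

\begin{theorem}\label{thm:main}
For every $p>1$ there is a randomized algorithm that, given $\U$, outputs a threshold tree $T$ with one center per leaf such that, for every $x\in\R^d$,
\[
\E\,\|x-T(x)\|_p^p\le O(k^{p-1})\cdot\min_{c\in\U}\|x-c\|_p^p .
\]
\end{theorem}

Summing over the data points, with $\U$ an optimal set of centers, bounds the price of explainability by $O(k^{p-1})$. Instances on which every threshold tree with $k$ leaves loses a factor of $\Omega(k^{p-1})$ are constructed in~\cite{GJPS}.

We assume that $k$ exceeds a constant depending on $p$; smaller $k$ are treated at the end of Section~\ref{sec:cost}. The parameters are
\begin{gather*}
h=L^{4/q},\qquad H=(hL^2)^{2/q},\qquad \tau=\frac1{hHL},\qquad \delta=\frac{q}{16p},\\
b=k/h,\qquad M=k^{3/4},\qquad r=k^{1/2},\qquad \gamma=k^{-1/10}.
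\end{gather*}
Note that $h$, $H$, and $1/\tau$ are $\polylog k$.

\subsection{The skeleton}

The skeleton is a binary tree in which each node $v$ carries a set $V_v\subseteq\U$. The root carries $\U$, and the sets of two siblings may overlap.

\paragraph{Phases.}
The root starts a \emph{phase}. When a phase starts at a node with $m$ centers, we fix their coordinate-wise median $z$. Every cut then separates at most $m/2$ of them from $z$. Each internal node of the phase has a \emph{near} child, on the side of $z$, and a \emph{far} child. The far child starts a new phase. So does the near child if it has at most $3m/4$ centers; otherwise the phase continues there. We write $z_v$ for the median used at $v$.

Within a phase, let $K_J(V)$ be the set of cuts that separate at least $J$ centers of $V$ from $z$. In each coordinate this set is empty or an interval whose closure contains $z_i$. It shrinks when $V$ shrinks or $J$ grows. Let $\nu$ be the measure with density $p|\theta-z_i|^q$. Then
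\[
\nu([a,z]\cap K_J(V))=\|[a,z]\cap K_J(V)\|^p .
\]
A node with $|V_v|<M$ is a \emph{small leaf}, and for it we put $K(v)=\emptyset$. All other nodes are \emph{big}. For them $K(v)=K_r(V_v)$, and a big node is a leaf if $K(v)=\emptyset$. Let $\Lambda_v=\max_{a\in V_v}\|[a,z_v]\cap K(v)\|$.

\paragraph{Windows.}
A \emph{window} is an open interval of thresholds in one coordinate $i$, on one side of $z_i$, whose endpoints are at distances $(1+\gamma)^\ell$ and $(1+\gamma)^{\ell+1}$ from $z_i$ for some integer $\ell$. Its \emph{members} are the centers of the current set $V$ whose $i$-th coordinate lies in it. Splitting $V$ by the window $(\alpha,\beta)$ gives a left child $\{a\in V:a_i<\beta\}$ and a right child $\{a\in V:a_i>\alpha\}$. The members go to both.

A phase is divided into \emph{stages}, indexed by decreasing powers of two $s$, as in Algorithm~\ref{alg:phase}. Put $N=\gamma m$. Given the numbers $t_a$ of the current stage, a window is \emph{light} if
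\begin{equation}\label{eq:light}
\sum_{\text{members }a}g(a)\le C_0N,\qquad\text{where } g(a)=1/t_a+\exp(t_a/2^p)\ge1
\end{equation}
and $C_0$ is a large constant. Members of a window contained in $K_b(V)$ have $t_a>0$. We call an internal node a \emph{peeling node} or a \emph{window node} according to the step that splits it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Input:} A set $V$ of $m$ centers with median $z$.\;
\For{$s=s_0,s_0/2,s_0/4,\ldots$, where $s_0\ge\max_{a\in V}\|a-z\|$ is a power of two}{
 $V^\circ\gets V$; \quad $B\gets K_{b\tau^{p/q}}(V^\circ)$; \quad $t_a\gets\|[a,z]\cap K_b(V^\circ)\|^p/s^p$ for $a\in V$.\;
 \emph{Peeling step.} Write $E=K_r(V)\setminus(K_b(V^\circ)\cup\Short(s))$ for the current $V$.\;
 \While{$\mu_{V^\circ}(E\cap[a,z])>s^p/b^q$ for some $a\in V$}{
  Run $\mu_{V^\circ}$ on $E$, split $V$ by the drawn cut, and move to the near child.\;}
 \emph{Window step.} Write $\rho_a=\|[a,z]\cap K_b(V)\|^p$ for the current $V$.\;
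 \While{$\sum_{a\in V}\exp(\rho_a/s^p)>4m$}{
  Run $\nu$ on the light windows contained in $K_b(V)$, split $V$ by the drawn window, and move to the near child.\;}
}
\caption{One phase. It stops as soon as the current node is a leaf or starts a new phase.}
\label{alg:phase}
\end{algorithm}

If $K_r(V)\ne\emptyset$, one of the two loop conditions holds for small enough $s$, so the phase makes progress. At a window node, the symbols $z,m,N,s,B,t_a$ refer to its phase and stage.

\begin{lemma}\label{lem:stage}
The following hold in stage $s$.
\begin{enumerate}[label=(\alph*),nosep]
\item At every window node $v$, each $a\in V_v$ satisfies
\[
\|([a,z]\cap K(v))\setminus K_b(V^\circ)\|=O(s),\qquad \|([a,z]\cap K(v))\setminus B\|=O(\tau s).
\]
\item Every node $v$ of the stage has $\Lambda_v^p=O(Ls^p)$, and $\|B\|^p\le s^p\polylog k$.
\item Conditioned on the past, the peeling step takes expected time $O(Lb^q/s^p)$ and the window step takes expected time $O(1/s^p)$.
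\item Whenever a window is drawn, a given center is a member with probability $O(\gamma L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the stopping rule of the previous stage, or by the choice of $s_0$,
\begin{equation}\label{eq:moment}
\sum_{a\in V^\circ}\exp(t_a/2^p)\le4m,\qquad\text{and hence } t_a=O(L).
\end{equation}

(a) Once the peeling step has ended, Lemma~\ref{lem:basic}(a) gives, for $1\le J\le b$,
\begin{equation}\label{eq:peeled}
\|([a,z]\cap K_r(V))\setminus K_J(V^\circ)\|\le O\big(s(J/b)^{q/p}\big)+s/(2k).
\end{equation}
Take $J=b$ and $J=b\tau^{p/q}$.

(b) In the first stage $\|a-z\|\le s$. In a later stage, \eqref{eq:moment} and \eqref{eq:peeled} for stage $2s$ show that $\|[a,z]\cap K_r(V^\circ)\|^p=O(Ls^p)$ for all $a\in V^\circ$. This bounds $\Lambda_v$. Next, at least $b\tau^{p/q}$ centers lie at or beyond the end of the longer side of $B_i$. Since $B\subseteq K_r(V^\circ)$, we get
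\[
b\tau^{p/q}\,\|B\|^p\le2^p\sum_{a\in V^\circ}\|[a,z]\cap B\|^p=O(mLs^p).
\]

(c) The set $E$ only shrinks, and a center violating the peeling condition leaves $V$ at rate at least $s^p/b^q$. This gives the first bound.

For the second, we claim that a center $a$ with $\rho_a\ge s^p$ leaves $V$ at rate at least $\rho_a/2$. It leaves whenever the drawn window is contained in $[a,z]\cap K_b(V)$. These windows have total $\nu$-measure at least $(1+\gamma)^{-p}\rho_a\ge3\rho_a/4$. A center $c$ is a member of at most one window per coordinate, and a window at distance $u$ from $z_i$ has measure $O(\gamma u^p)$. So those of the windows above that have $c$ as a member have total measure
\[
O(\gamma)\min(\rho_c,\rho_a)\le O(\gamma)\,\rho_a\min(t_c,1).
\]
By \eqref{eq:light} and \eqref{eq:moment}, the ones that are not light have measure at most
\[
\frac{O(\gamma)\rho_a}{C_0N}\sum_c g(c)\min(t_c,1)\le\frac{O(\gamma)\rho_a\cdot5m}{C_0N}\le\frac{\rho_a}4
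\]
for large enough $C_0$. This proves the claim.

The values $\rho_a$ never increase. So for an integer $\ell\ge1$, the probability that the step is still running at time $t$ with $a\in V$ and $\rho_a>\ell s^p$ is at most $e^{-\ell s^pt/2}$. While the step runs, the centers with $\rho_a>s^p$ contribute more than $m$ to $\sum_a\exp(\rho_a/s^p)$. By Markov's inequality, it runs at time $t\ge4/s^p$ with probability at most $\sum_{\ell\ge1}e^{\ell+1-\ell s^pt/2}=O(e^{-s^pt/2})$. Now integrate over $t$.

(d) By the claim, the total rate is at least $s^p/2$. The windows with $c$ as a member have measure $O(\gamma\rho_c)=O(\gamma Ls^p)$.
\end{proof}

\begin{lemma}\label{lem:size}
In any antichain of skeleton nodes, the sets have total size at most $2k$. There are at most $4h$ window nodes and $4k/r$ leaves. Every window node has $N\ge k^{9/10}/h$. A given center lies in at most $2$ leaves in expectation.
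\end{lemma}
\begin{proof}
The far child of a node has at most $m/2$ centers, so at least $m/4$ centers belong only to the near child. Consequently both children of any node have at least $r/2$ centers. At a window node $m\ge2b$, both children have at least $b/2$ centers, and both lose at least $b/2$. So a root-to-leaf path has at most $2h$ window nodes.

A window node has $O(\gamma m)$ members, so it increases the total size by a factor of $1+O(\gamma)$. By induction, the leaves have total size at most $k(1+O(\gamma))^{2h}\le2k$, and the same follows for every antichain. This bounds the number of leaves. If there are $j\ge 1$ window nodes, then $j+1$ of their children form an antichain, so $j\le4h$. Finally, the same induction with Lemma~\ref{lem:stage}(d) bounds the expected number of leaves containing a given center by $(1+O(\gamma L))^{2h}\le2$.
\end{proof}

\subsection{Pools and types}

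For every window node $v$ and every small leaf $\lambda$ below it, we draw an independent \emph{pool} $P(v,\lambda)$ of cuts. It is a Poisson sample with intensity $L^{1-\delta}\nu/s^p$ on the set
\[
\{(i,\theta)\in B:\ |\theta-a_i|\ge|B_i|\,k^{-4/5}\text{ for all }a\in V_\lambda\},
\]
where $\nu$, $s$, and $B$ are those of $v$. The excluded part of $B$ has $\nu$-measure $O(Mk^{-4/5}\|B\|^p)\le s^p/L$, and an interval of length $\ell$ has $\nu$-measure $\Omega(\ell^p)$. Therefore, for any points $a,a'$ with $\|[a,a']\cap B\|^p\ge s^pL^{-1/2}$,
\begin{equation}\label{eq:pool}
\Pr[\text{no cut of the pool separates }a,a']\le\exp\big(-\Omega(L^{1-\delta}\|[a,a']\cap B\|^p/s^p)\big).
\end{equation}
On its support, the intensity is at most $O(Lk^{4q/5}/s^p)\cdot\mu_{V_\lambda}$.

Fix a window node $v$. Order its members by the coordinate of the window, breaking ties in a fixed way, and let $y_a=\|a-z\|^p/s^p\ge t_a$. A center $a\in V_v$ is a \emph{stray} if $\|[a,z]\setminus K(v)\|>\tau s$. By Lemma~\ref{lem:stage}(a), any other center of $V_v$ satisfies
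\begin{equation}\label{eq:nonstray}
\|[a,z]\setminus B\|=O(\tau s),\qquad y_a=O(t_a+1).
\end{equation}
Let $\Cov(a)$ be the set of cuts in $B$ that belong to $[a,z_u]\setminus K(u)$ for some big node $u$ below $v$ with $a\in V_u$. A member $a$ is \emph{regular} if it is not a stray and the following hold.
\begin{enumerate}[label=(R\arabic*),nosep]
\item It is not a member at any window node below $v$.
\item $\|\Cov(a)\|\le\tau s$.
\item For each small leaf $\lambda$ below $v$ containing $a$, at most $L^{1-\delta/3}$ cuts of $P(v,\lambda)$ separate $a$ from $z$.
\item For each such $\lambda$, the pool $P(v,\lambda)$ separates $a$ from every member $a'\in V_\lambda$ that is within $H$ positions of $a$ in the order and has $\|[a,a']\cap B\|>sL^{-1/(2p)}$.
\end{enumerate}
By (R1), a regular member lies in exactly one leaf $\lambda$ below the left child of $v$. Its \emph{left type} consists of $\lambda$ and, if $\lambda$ is small, the set of cuts in $P(v,\lambda)$ that separate it from $z$. The \emph{right type} is defined symmetrically.

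\begin{lemma}\label{lem:good}
With probability at least $1/2$, the following hold at all window nodes $v$.
\begin{enumerate}[label=(\alph*),nosep]
\item Each pool $P(v,\lambda)$ separates all $a,a'\in V_\lambda$ with $\|[a,a']\cap B\|\ge sL^{2\delta/p}$.
\item The regular members have at most $k^{1/2+o(1)}$ left and right types.
\item At most $N/H$ members are neither strays nor regular.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $k$ pools. Part (a) follows from \eqref{eq:pool} and a union bound. Each pool has expected size $\polylog k$, so with probability $1-o(1)$ all pools have size $\polylog k$. By (R3), each of the at most $4k/r$ leaves then accounts for $(\polylog k)^{L^{1-\delta/3}}=k^{o(1)}$ types. This gives (b).

For (c), call a quantity \emph{negligible} if it is smaller than every fixed power of $1/L$. Condition on the construction up to the choice of the window at $v$, which has $O(N)$ members. We show that the expected number of non-strays violating each condition is a negligible multiple of $N$. Markov's inequality and a union bound over the at most $4h$ window nodes then finish the proof.

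A member violates (R1) with probability $O(h\gamma L)$, by Lemma~\ref{lem:stage}(d). From now on we count only members satisfying (R1); they lie in two leaves below $v$.

For (R2), fix a cut and one of its two sides. Consider the topmost big nodes below $v$ that have fewer than $r$ centers on that side. They form an antichain, so there are at most $2k/M$ of them. If the cut lies in $\Cov(a)$ and $a$ is on that side, then $a$ is on that side in one of these nodes. Hence each cut lies in at most $4kr/M$ sets $\Cov(a)$. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:stage}(b), at most $k^{3/4}\polylog k$ members violate (R2).

For (R3), the number of members with $t_a>L^{\delta/2}$ is a negligible multiple of $N$ by \eqref{eq:light}. For any other non-stray, the number of pool cuts in $[a,z]$ is Poisson with mean at most $L^{1-\delta}y_a=O(L^{1-\delta/2})$. It exceeds $L^{1-\delta/3}$ with negligible probability.

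Finally, by \eqref{eq:pool} a member violates (R4) with probability $O(H)\exp(-\Omega(L^{1/2-\delta}))$, which is negligible.
\end{proof}

We resample the skeleton and the pools until the conclusion of Lemma~\ref{lem:good} holds. This at most doubles the expectation of any nonnegative function of them.

\subsection{The algorithm}

We now grow the threshold tree from the top. A \emph{cell} is the set $S$ of centers that reach one of its nodes. Every cell sits at a skeleton node $v$ with $S\subseteq V_v$, starting with $\U$ at the root. \emph{Applying} a cut to $S$ creates an internal node if the cut splits $S$, and does nothing otherwise. After a split, both parts carry on separately from the same place in the procedure.

A \emph{ghost} is a triple $(c,c',R)$ of a center, its \emph{partner}, and a \emph{radius}. After its creation, it is \emph{active} in every cell $S$ with $c'\in S$ and $\diam S>R$. A cut is \emph{blocked} in $S$ if it lies in $[c,c']$ for some active ghost. Algorithm~\ref{alg:tree} describes how a cell is processed.

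\begin{algorithm}[ht]
\DontPrintSemicolon
\If{$v$ is a small leaf and $S$ has an active ghost, created at window node $u$}{Apply all cuts of $P(u,v)$.\;}
\While{$\diam S>32\Lambda_v$}{
 \emph{Cleaning.} Let $D$ be the power of two with $D/2<\diam S\le D$. Run $\mu_{V_v}$ on the cuts that split $S$, are not blocked, and lie outside $K(v)\cup\Short(D)$. Apply the drawn cut.\;}
\lIf{$v$ is a peeling node}{apply its cut.}
\If{$v$ is a window node}{
 Let $F$ be the set of cuts outside $K(v)$ that are blocked at this moment.\;
 \While{$\|[a,a']\setminus(K(v)\cup F)\|>\tau s/4$ for some $a,a'\in S$}{
  \emph{Repair.} Run $\mu_{V_v}$ on the cuts that split $S$ and lie outside $K(v)\cup F$. Apply the drawn cut.\;}
 Choose a threshold in the window and create ghosts, as described below. Apply this \emph{window cut}.\;}
Unless $v$ is a leaf, pass each cell to the child of $v$ on its side of the last cut.\;
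\caption{Processing a cell $S$ at skeleton node $v$.}
\label{alg:tree}
\end{algorithm}

At a leaf $\Lambda_v=0$, so cleaning continues until all cells are singletons. At an internal node of stage $s$, Lemma~\ref{lem:stage}(b) shows that after cleaning
\begin{equation}\label{eq:diam}
(\diam S)^p=O(Ls^p).
\end{equation}

\paragraph{Choosing the threshold.}
Let the window of $v$ have coordinate $i$ and length $w$, and let $S$ be a cell after the repair. A member is \emph{usable} if it lies in $S$, is regular, and shares no small leaf below $v$ with the center $c$ of an active ghost $(c,c',R)$. For a usable member $a$, let $a^-$ be the closest earlier usable member with the same left type. Let $a^+$ be the closest later one with the same right type. Give every member a weight
\[
\omega(a)=\begin{cases}
1/y_a+y_a^{2/q}+y_{a^-}^{2/q}+y_{a^+}^{2/q}&\text{if $a$ is usable and $a^-$, $a^+$ exist,}\\
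H&\text{for any other member in $S$,}\\
1&\text{if } a\notin S.
\end{cases}
\]
All weights are at least $1$. Put $Z=N+\sum_a\omega(a)$. A threshold $\theta$ in the middle half of the window is \emph{safe} if, for every $u>0$, the members with $|a_i-\theta|\le u$ have total weight at most $24Zu/w$. By the maximal inequality, the safe thresholds have total length at least $w/4$. We choose $\theta$ uniformly among them. For any center $c$, define
\[
j(c)=24Z\,|c_i-\theta|/w,\qquad R(c)=200\,s\,j(c)^{q/(2p)}.
\]

\paragraph{Creating ghosts.}
We create a ghost for each $c\in S$ with $j(c)<H$. Such a center is a member, since non-members have $j(c)\ge6N>H$. Suppose that $c_i>\theta$; the other case is symmetric. The members within distance $|c_i-\theta|$ of $\theta$ have total weight at most $j(c)<H$. So all of them that lie in $S$ fall under the first case in the definition of $\omega$. The sequence $c,c^-,(c^-)^-,\ldots$ therefore reaches the left side of the cut. Let $c'$ be its first element there. This is the last usable member on the left side with the same left type as $c$. The ghost is $(c,c',R(c))$.

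The total weight just considered includes the terms $y_c^{2/q}$ and $y_{c'}^{2/q}$. Thus $y_c,y_{c'}\le j(c)^{q/2}$ and $j(c)\ge1$, which gives
\begin{equation}\label{eq:ghost}
\|c-c'\|\le R(c)/100,\qquad R(c)\ge200s.
\end{equation}
For any $j\le H$, the members with $j(\cdot)<j$ are consecutive in the order, and there are at most $j$ of them. In particular, a cell has at most $4hH$ active ghosts.

\begin{lemma}\label{lem:together}
If $(c,c',R)$ is active in a cell $S$ at node $v$, then $c\in V_v$, and no cut applied to $S$ separates $c$ from $c'$. If $v$ is a window node, then $c$ is not a member. If $v$ is a small leaf, then all ghosts active in $S$ were created by the same window cut.
\end{lemma}
\begin{proof}
The centers $c$ and $c'$ satisfy (R1) and have the same type on the side of $c'$. So they follow the same unique path down the skeleton, and no peeling cut or window cut on that path separates them. Cleaning and repair avoid blocked cuts.

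Suppose that two ghosts from different window cuts are active at a small leaf. Then their centers both lie in that leaf, and the older ghost was active when the newer one was created. The center of the newer one was therefore not usable, a contradiction. Hence the pool applied to $S$ is the one that defines the common type of $c$ and $c'$, and it does not separate them.
\end{proof}

The next lemma shows that cleaning always has enough cuts to draw from.

\begin{lemma}\label{lem:blocked}
Consider a cell $S$ at node $v$, after any pool has been applied. If $v$ is big, the blocked cuts outside $K(v)$ have norm at most $(\diam S)/8$. If $v$ is a small leaf, the blocked cuts in $[a,a']$ have norm at most $(\diam S)/8$ for all $a,a'\in S$.
\end{lemma}
\begin{proof}
Consider an active ghost $(c,c',R)$, and let $s$ and $B$ belong to the node that created it. Then $s\le(\diam S)/200$ by \eqref{eq:ghost}, and \eqref{eq:nonstray} gives
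\begin{equation}\label{eq:outside}
\|[c,c']\setminus B\|=O(\tau s).
\end{equation}

Suppose that $v$ is big. A cut in $([c,c']\cap B)\setminus K(v)$ separates $c$ or $c'$ from $z_v$, so it lies in $\Cov(c)\cup\Cov(c')$. By (R2) and \eqref{eq:outside}, the ghost blocks a set of norm $O(\tau\diam S)$ outside $K(v)$. The total over all active ghosts is $O(hH\tau\diam S)=O((\diam S)/L)$.

Suppose now that $v$ is a small leaf. By Lemma~\ref{lem:together}, the active ghosts come from one window cut, so there are at most $H$ of them and they share $s$ and $B$. If $\diam S\ge16sL^{2\delta/p}$, then $\|[a,a']\cap B\|\le(\diam S)/16$ by Lemma~\ref{lem:good}(a). The blocked cuts outside $B$ have norm $O(H\tau s)=o(s)$, and we are done.

Otherwise each active ghost has $R(c)<16sL^{2\delta/p}$, and so $j(c)<L^{4\delta/q}=L^{1/(4p)}$. There are at most $L^{1/(4p)}$ such ghosts. Their partners all lie in $S$, so the ghosts have the same type and hence the same partner $c'$. By (R4) and \eqref{eq:nonstray}, their centers are within distance $O(sL^{-1/(2p)})$ of each other. Fix one of them, $c$. For any other, $\tilde c$, we have $[\tilde c,c']\subseteq[\tilde c,c]\cup[c,c']$. So the blocked cuts have norm at most
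\[
\|c-c'\|+O(sL^{-1/(4p)})\le(\diam S)/100+o(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
Whenever a threshold is chosen in a window, $Z=O(N)$.
\end{lemma}
\begin{proof}
We first show that $S$ has at most $r\polylog k$ strays. We may assume that $|S|\ge2r$. For $a\in S$, let $A=[a,z]\setminus(K(v)\cup F)$. In each coordinate $i$, fewer than $r$ centers of $S$ are separated from $z$ by some cut of $A$. Every other $a'\in S$ has $A_i\subseteq[a,a']_i$. Since the repair has ended,
\[
(|S|-r)\|A\|^p\le\sum_{a'\in S}\|[a,a']\setminus(K(v)\cup F)\|^p\le|S|(\tau s/4)^p,
\]
so $\|A\|\le\tau s/2$. A stray $a$ therefore has $\|[a,z]\cap F\|>\tau s/2$. Each cut of $F$ separates fewer than $r$ centers of $V_v$ from $z$, and $\|F\|^p=O(Ls^p)$ by Lemma~\ref{lem:blocked} and \eqref{eq:diam}. The bound on strays follows from Lemma~\ref{lem:basic}(b).

Next, at most $4hHM$ members share a small leaf with the center of an active ghost. At most two usable members per type lack $a^-$ or $a^+$. Together with Lemma~\ref{lem:good}, at most $N/H+k^{3/4}\polylog k=O(N/H)$ members fall under the second case in the definition of $\omega$. They contribute $O(N)$, and so does the third case.

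In the first case, each usable member serves at most once as $a^-$ and at most once as $a^+$. By \eqref{eq:nonstray}, $1/y_a+y_a^{2/q}=O(g(a))$ for every usable member $a$. So this case contributes $O(N)$ by \eqref{eq:light}.
\end{proof}

\subsection{Cost analysis}
\label{sec:cost}

Fix $x\in\R^d$ and its closest center $c$, and let $\eps=\|x-c\|^p$. It suffices to show that $\E\|T(x)-c\|^p=O(k^q\eps)$.

\paragraph{Proof outline.}
We charge $\|T(x)-c\|^p$ to at most two cuts on the path of $x$ (Lemma~\ref{lem:charge}). Cuts other than window cuts are unbalanced or lie in small cells, and can afford to pay for the whole diameter (Lemma~\ref{lem:cheap}). A window cut pays only $R(c)^p$, and these payments form a geometric sum over the stages and over the phases (Lemma~\ref{lem:window}).

\paragraph{Formal analysis of the expected cost.}
We \emph{charge} the first cut on the path of $x$ in $T$ that separates $x$ from $c$. If this is a window cut that creates a ghost of $c$, we also charge the next cut on the path that separates $x$ from $c$, provided that the ghost is still active there. The charge is $R(c)^p$ for a window cut, with $R(c)$ computed for that cut. For any other cut it is $(\diam S)^p$, where $S$ is the cell being split. By Lemma~\ref{lem:together}, a cut charged at node $v$ always has $c\in V_v$.

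\begin{lemma}\label{lem:charge}
The total charge is at least $2^{-p}\|T(x)-c\|^p$.
\end{lemma}
\begin{proof}
If no cut is charged, then $T(x)=c$. A window cut with $j(c)\ge H$ has $R(c)^p\ge hL^2s^p\ge(\diam S)^p$ by \eqref{eq:diam}. So if the first charged cut creates no ghost of $c$, its charge is at least $(\diam S)^p\ge\|T(x)-c\|^p$.

Otherwise it creates a ghost $(c,c',R)$ and sends $x$ to the side of $c'$. If no second cut is charged, then $x$ stays with $c'$ until their cell has diameter at most $R$. By \eqref{eq:ghost}, $\|T(x)-c\|\le2R$. If a second cut is charged in a cell $S$, then $c'\in S$ and $\|T(x)-c\|\le\diam S+R\le2\diam S$. That charge is at least $(\diam S)^p$, because at a window node $c$ is now a non-member and so $j(c)\ge H$.
\end{proof}

For a set $A$ of cuts, define
\[
\eps(A)=\sum_i\int_{(A\cap[x,c])_i}|\theta-c_i|^q\,d\theta\le\eps .
\]
If $c\in V$, then $\mu_V(A\cap[x,c])\le\eps(A)$. For a power of two $s$, let $A^s$ be the set of cuts for which the closest pair of centers they separate has distance in $(s/k^3,ks]$. Each cut lies in $O(L)$ of these sets, so
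\begin{equation}\label{eq:scales}
\sum_s\eps(A^s)=O(L\eps).
\end{equation}
Let $n_c$ be the number of skeleton leaves containing $c$. The nodes containing $c$ are covered by $n_c$ root-to-leaf paths, and $\E[n_c]\le2$ before resampling. For peeling, pool, and window cuts, we bound the expected charge by a nonnegative function of the skeleton and the pools. We may therefore ignore the resampling, at the cost of a factor of $2$.

\begin{lemma}\label{lem:cheap}
The expected total charge of peeling, pool, cleaning, and repair cuts is $O(k^q\eps)$.
\end{lemma}
\begin{proof}
\emph{Peeling.} A charged peeling cut of stage $s$ avoids $\Short(s)$ and splits a cell satisfying \eqref{eq:diam}. So it lies in $A^s\cap[x,c]$ and has charge $O(Ls^p)$. While $c\in V$, such cuts are drawn at rate at most $\eps(A^s)$. By Lemma~\ref{lem:stage}(c), the stage contributes $O(L^2b^q\eps(A^s))$ in expectation. By \eqref{eq:scales}, a phase contributes $O(L^3b^q\eps)$. The center $c$ takes part in $O(Ln_c)$ phases, so the total is $O(L^4b^q\eps)=O(k^q\eps)$.

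\emph{Pools.} A cut of $P(v,\lambda)$ is applied only to subsets of a cell that was cleaned at $v$, so its charge is $O(Ls^p)$. If $c\in V_\lambda$, the expected number of cuts of this pool in $[x,c]$ is $O(Lk^{4q/5}\eps/s^p)$. At most $4hn_c$ pools are relevant, so the total is $k^{4q/5}\eps\polylog k$.

\emph{Cleaning.} Fix the skeleton, the pools, and a power of two $D$. Suppose that the cell of $x$ is being cleaned with this value of $D$, and let $a,a'$ be centers in it with $\|a-a'\|>D/2$. The parts of $[a,a']$ in $K(v)$ and in $\Short(D)$ have norms at most $2\Lambda_v\le D/16$ and $D/16$. By Lemma~\ref{lem:blocked}, the blocked cuts among the rest have norm at most $D/8$. So a set of norm at least $D/4$ remains, and each of its cuts has fewer than $M$ centers of $V_v$ on one side. By Lemma~\ref{lem:basic}(a), the pair is separated at rate $\Omega(D^p/M^q)$.

The cell of $x$ never gains pairs. Over all skeleton nodes together, it therefore spends expected time $O(LM^q/D^p)$ in cleaning with this $D$. Charged cuts lie in $A^D\cap[x,c]$, so charge accrues at rate at most $D^p\eps(A^D)$. By \eqref{eq:scales}, the total is $O(L^2M^q\eps)$.

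\emph{Repair.} A pair that violates the repair condition is separated at rate $\Omega((\tau s)^p/r^q)$. So the repair of the cell of $x$ at one node takes expected time $O(Lr^q/(\tau s)^p)$. Charge accrues at rate $O(Ls^p\eps)$, and there are at most $4h$ window nodes. The total is $r^q\eps\polylog k$.
\end{proof}

\begin{lemma}\label{lem:window}
The expected total charge of window cuts is $O(k^q\eps)$.
\end{lemma}
\begin{proof}
For a stage $s$ of a phase with median $z$, recall that $y_c=\|c-z\|^p/s^p$, and put
\[
f(s)=H^{-q/2}+\min\big(y_c^{q/2},\,1/y_c\big),
\]
where the minimum is $0$ if $c=z$. Consider a charged window cut of this stage. Either $j(c)\ge H$, or $c$ lies in the cell and $j(c)\ge\omega(c)\ge\max(1/y_c,y_c^{2/q})$. In both cases $j(c)^{-q/2}\le f(s)$. By Lemma~\ref{lem:weight}, the charge is
\[
R(c)^p=O\big(s^pj(c)^{-q/2}j(c)^q\big)=O\big(s^pf(s)\,(N|\theta-c_i|/w)^q\big).
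\]
Given the skeleton, the pools, and all earlier choices, $\theta$ has density at most $4/w$. The path of $x$ meets at most one window cut per window node. So a node with window $I$ and $c\in V_v$ has expected charge $O(s^pf(s)N^qw^{-p}\eps(I))$, conditioned on the skeleton and the pools.

A window of length $w$ is at distance $w/\gamma$ from $z_i$, so it is drawn at rate at most $\nu(I)=O(w^p/\gamma^q)$. The windows are disjoint and $N/\gamma=m$. Hence our bound accrues during the window step at rate
\[
\sum_I O\big(s^pf(s)\,m^q\,\eps(I)\big)=O(s^pf(s)\,m^q\eps).
\]
By Lemma~\ref{lem:stage}(c), a stage that enters the window loop contributes $O(f(s)\,m^q\eps)$ in expectation.

At most $4h$ stages enter this loop, and $4hH^{-q/2}\le1$. The median $z$ is fixed during a phase, so $y_c$ grows by a factor of $2^p$ from one stage to the next. Thus the second term of $f(s)$ sums to $O(1)$, and a phase contributes $O(m^q\eps)$. Along a path, $m$ falls by a factor of at least $4/3$ from each phase to the next. The sum of $m^q$ over the phases containing $c$ is therefore $O(k^qn_c)$, and the lemma follows.
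\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $k$, Lemmas~\ref{lem:charge}--\ref{lem:window} give $\E\|T(x)-c\|^p=O(k^q\eps)$, and $\|x-T(x)\|^p\le2^q(\eps+\|T(x)-c\|^p)$.

If $k$ is bounded in terms of $p$, we treat the root as a small leaf and only clean. Nothing is blocked and $\|\Short(D)\|\le D/4$. The analysis of cleaning, with $k$ in place of $M$, then bounds the expected charge by $O(L^2k^q\eps)=O(\eps)$.
\end{proof}

\subsection{Implementation details}

We work with real arithmetic, including exponentials, logarithms, rounding, and uniform random numbers. The skeleton and the output tree have $O(k)$ nodes, and the waiting times need not be simulated. In each coordinate, every set of cuts that we sample from or measure is a union of polynomially many intervals. For the light windows this holds up to endpoints, since a window without members is light. To draw a window, we draw a cut from $\nu$ on their union and take the window that contains it.

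Stages that make no cut can be skipped. For fixed $V$, the set $\Short(s)$ changes at no more than $k^2$ values of $s$, and between them the peeling condition is a threshold on $s$. The window condition first holds within $O(\log L)$ stages after $s^p$ drops below $\max_a\rho_a$.

Each run of consecutive members makes one interval of thresholds unsafe, so the safe set can be computed directly. The conclusion of Lemma~\ref{lem:good} can be checked by inspection, and two attempts suffice in expectation. For fixed $p$, the expected running time is thus polynomial in $k$ and $d$.

\end{document}
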